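\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,stmaryrd,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{A short proof of the multi-level loop equations for $\beta$-corners processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the multi-level loop equations of Dimitrov and Knizel. In the discrete setting one partial fraction expansion splits the multi-level Nekrasov equation into single-level equations, each of which is proved by moving one particle. The argument covers all $\beta>0$ and complex weights on every level. In the continuous setting the equations follow from one change of variables.
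\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Preface}
Write $\br{a,b}=[a,b]\cap\mathbb Z$, and fix $N\in\mathbb N$, $k\in\br{1,N}$ and $\theta=\beta/2>0$. Let $V$ be a continuous real function on a compact interval $[a_-,a_+]$. The levels $Y^N,\dots,Y^k$ of the {\em continuous $\beta$-corners process} with potential $V$ have joint density proportional to
\begin{equation}\label{Cont}
\Delta(y^N)\,\Delta(y^k)^{2\theta-1}\prod_{j=k}^{N-1}\Big(\Delta(y^j)^{2-2\theta}\prod_{p=1}^{j+1}\prod_{q=1}^{j}|y^{j+1}_p-y^{j}_q|^{\theta-1}\Big)\prod_{p=1}^Ne^{-N\theta V(y^N_p)}.
\end{equation}
Here $\Delta(y)=\prod_{p<q}(y_q-y_p)$, and the vectors $y^j\in(a_-,a_+)^j$ satisfy $y^{j+1}_p<y^j_p<y^{j+1}_{p+1}$. The case $k=N$ is a $\beta$-log gas.

Dimitrov and Knizel \cite{DK22,DK} introduced the following lattice version of (\ref{Cont}). Fix $M\in\mathbb Z_{\ge0}$, put
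$$\LL_n=\{(\lambda_1-\theta,\lambda_2-2\theta,\dots,\lambda_n-n\theta):\lambda\in\mathbb Z^n\},$$
and let $\W_n\subset\LL_n$ be the subset on which $M\ge\lambda_1\ge\dots\ge\lambda_n\ge0$. If $x\in\LL_n$ and $y\in\LL_{n-1}$ correspond to the integer vectors $\lambda$ and $\mu$, we write $x\succeq y$ when $\lambda_p\ge\mu_p\ge\lambda_{p+1}$ for all $p\in\br{1,n-1}$. To a sequence $\ell=(\ell^N\succeq\dots\succeq\ell^k)$ with $\ell^j\in\W_j$ one assigns the mass
\begin{equation}\label{PDef}
\mathbb P(\ell)=\frac1Z\,H^t(\ell^N)H^b(\ell^k)\prod_{j=k+1}^NI(\ell^j,\ell^{j-1})\prod_{j=k}^N\prod_{p=1}^jw_j(\ell^j_p),
\end{equation}
where, with products over all indices for which the coordinates exist,
\begin{gather*}
H^t(x)=\prod_{p<q}\frac{\Gamma(x_p-x_q+1)}{\Gamma(x_p-x_q+1-\theta)},\qquad H^b(x)=\prod_{p<q}\frac{\Gamma(x_p-x_q+\theta)}{\Gamma(x_p-x_q)},\\
\begin{aligned}
I(x,y)={}&\prod_{p<q}\frac{\Gamma(x_p-x_q+1-\theta)}{\Gamma(x_p-x_q)}\prod_{p<q}\frac{\Gamma(y_p-y_q+1)}{\Gamma(y_p-y_q+\theta)}\\
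&\times\prod_{p<q}\frac{\Gamma(y_p-x_q)}{\Gamma(y_p-x_q+1-\theta)}\prod_{p\le q}\frac{\Gamma(x_p-y_q+\theta)}{\Gamma(x_p-y_q+1)}.
\end{aligned}
\end{gather*}
Each $w_j$ is a non-vanishing complex function on $[-j\theta,M-\theta]$. The constant $Z$ is the sum of the unnormalized masses and is assumed to be non-zero. We write $\E$ for summation against $\mathbb P$. When $w_N>0$ and $w_j\equiv1$ for $j<N$, the measure describes the levels $N,\dots,k$ of a {\em discrete $\beta$-corners process}.

The main results of \cite{DK} are loop equations for (\ref{Cont}) and (\ref{PDef}). They extend the single-level equations of Borot and Guionnet \cite{BoGu} and of Borodin, Gorin and Guionnet \cite{BGG}, the latter originating in the work of Nekrasov \cite{N}. The two-level case appeared in \cite{DK22}, and the general one was applied in \cite{DK24} to the global fluctuations of $\beta$-Krawtchouk corners processes. Our purpose is to give simpler proofs. The observables and the theorems are due to Dimitrov and Knizel, but none of their results is used below.

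\subsection{Main results}

\subsubsection{Discrete setting}
Set $s_-=-N\theta$, $s_+=M+1-\theta$ and $z_j=z+(N-j)\theta$. The observables attached to the top and bottom levels are
\begin{equation}\label{ObsEnd}
\begin{aligned}
P_1^{N+1}(z)&=\prod_{p=1}^N\frac{z-\ell^N_p-\theta}{z-\ell^N_p},&\qquad P_1^k(z)&=\prod_{p=1}^k\frac{z-\ell^k_p+\theta-1}{z-\ell^k_p-1},\\
P_2^{N+1}(z)&=\prod_{p=1}^N\frac{z-\ell^N_p+\theta-1}{z-\ell^N_p-1},& P_2^k(z)&=\prod_{p=1}^k\frac{z_k-\ell^k_p-\theta}{z_k-\ell^k_p}.
\end{aligned}
\end{equation}
For $j\in\br{k+1,N}$ and $\theta\ne1$, those attached to the levels $j$ and $j-1$ are
\begin{equation}\label{ObsMid}
\begin{aligned}
P_1^j(z)&=\frac{\theta}{1-\theta}\prod_{p=1}^j\frac{z-\ell^j_p-\theta}{z-\ell^j_p-1}\prod_{p=1}^{j-1}\frac{z-\ell^{j-1}_p+\theta-1}{z-\ell^{j-1}_p},\\
P_2^j(z)&=\frac{\theta}{1-\theta}\prod_{p=1}^j\frac{z_j-\ell^j_p+\theta-1}{z_j-\ell^j_p}\prod_{p=1}^{j-1}\frac{z_{j-1}-\ell^{j-1}_p-\theta}{z_{j-1}-\ell^{j-1}_p-1}.
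\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{DK}}]\label{ThmIntro}
Suppose that $\theta\ne1$, $w_N>0$ and $w_j\equiv1$ for $j<N$. Let $\Phi^\pm$ be analytic on an open set $\mathcal M\subseteq\mathbb C$ containing $[s_-,s_+]$, with $\Phi^-(s_-)=\Phi^+(s_+)=0$ and
$$\frac{w_N(x)}{w_N(x-1)}=\frac{\Phi^+(x)}{\Phi^-(x)}\quad\text{for }x\in[1-N\theta,M-\theta].$$
Then $R_1$ and $R_2$ below are analytic on $\mathcal M$:
$$R_1=\Phi^-\,\E[P_1^{N+1}]+\Phi^+\sum_{j=k}^N\E[P_1^j],\qquad R_2=\Phi^+\,\E[P_2^{N+1}]+\Phi^-\sum_{j=k}^N\E[P_2^j].$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{ThmMain} with $\phi_1^{N+1}=\phi_2^j=\Phi^-$ and $\phi_2^{N+1}=\phi_1^j=\Phi^+$ for $j\in\br{k,N}$. Each of the residues $\rho_r^\pm$ there is a multiple of $\Phi^\pm(s_\pm)=0$.
\end{proof}

Theorem \ref{ThmMain} is the general form of the equations, \cite[Theorems 2.1 and 2.3]{DK}. It allows complex weights on all levels, non-zero boundary terms, and $\theta=1$.

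The only earlier proof for arbitrarily many levels that we know of is the one in \cite{DK}. There the residues are matched through two bijections, which displace strings of particles across several levels. This takes eight formulas for ratios of masses, a separate exclusion of double poles, and a six-step argument for each of $R_1$ and $R_2$. We avoid the strings by means of an identity for two adjacent levels, Lemma \ref{Kernel}, which holds {\em whether or not the levels interlace}. It turns $R_1$ into a sum of single-level expressions, whose residues cancel one level at a time. The statement about $R_2$ is the mirror image of the one about $R_1$.

The ingredients have precedents. The single-level cancellation is that of \cite{BGG,N}. For generic values of the variables, Lemma \ref{Kernel} is the partial fraction computation behind the kernel identities for Macdonald--Ruijsenaars operators; see Komori, Noumi and Shiraishi \cite[Section 3.2]{KNS}. Lattice sums truncated by the zeros of such a kernel occur in \cite[Section 4]{NS}. In the physics literature, related regularity statements have been derived by inserting difference operators in one-level integrals \cite{LPSZ}, and by commuting algebra generators through the intertwiners of a quiver gauge theory \cite{BMZ,BFMZZ}. Our contribution is to show that this mechanism produces the observables (\ref{ObsMid}) and disposes of the interlacing constraints.

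\subsubsection{Continuous setting}
For $Y$ with density (\ref{Cont}) put $\G^j(z)=\sum_{p=1}^j(z-Y^j_p)^{-1}$ and
\begin{equation}\label{SDef}
\begin{split}
\mathfrak S={}&-2N\theta V'\G^N+\theta\,\partial_z\G^N+\theta(\G^N)^2+(\theta-2)\,\partial_z\G^k+\theta(\G^k)^2\\
&+\sum_{j=k+1}^N\Big(-(\theta+1)\,\partial_z\G^j+(1-\theta)(\G^j-\G^{j-1})^2+(1-\theta)\,\partial_z\G^{j-1}\Big).
\end{split}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5]{DK}}]\label{ThmCont}
Let $\theta>0$, and suppose that $V$ is analytic in a complex neighborhood $\mathcal U$ of $[a_-,a_+]$. Given $m_k,\dots,m_N\in\mathbb Z_{\ge0}$, put $\mathfrak M=\{(r,f):r\in\br{k,N},\,f\in\br{1,m_r}\}$, and choose points $v$ and $v^r_f$, $(r,f)\in\mathfrak M$, in $\mathbb C\setminus[a_-,a_+]$. For $J\subseteq\mathfrak M$ let $\kappa(\eta;J)$ be the joint cumulant of $\eta$ and the variables $\G^r(v^r_f)$, $(r,f)\in J$. Let $\mathcal C$ be a positively oriented contour around $[a_-,a_+]$ that lies in $\mathcal U$ together with its interior and leaves $v$ and all $v^r_f$ outside. Then
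\begin{equation}\label{Loop}
\oint_{\mathcal C}\frac{(z-a_-)(z-a_+)}{2\pi\ii\,(z-v)}\Bigg[\frac{\kappa(\mathfrak S(z);\mathfrak M)}2+\sum_{(r,f)\in\mathfrak M}\frac{\kappa(\G^r(z);\mathfrak M\setminus\{(r,f)\})}{(z-v^r_f)^2}\Bigg]dz=0.
\end{equation}
\end{theorem}

In \cite{DK} this is deduced from the discrete equations through a scaling limit, whose justification involves Jack polynomials. We use instead the change of variables that is classical for log-gases \cite{Joh,BoGu}. Applied to all levels at once it preserves interlacing, so the singularities of (\ref{Cont}) for $\theta<1$ cause no difficulty. Identities of this type are known for conformal multi-matrix models as Virasoro constraints \cite{KMMMP}.

\subsection*{Outline}
Section \ref{S21} factorizes the measure and proves two local identities. Section \ref{S22} derives the Nekrasov equations from them. Section \ref{S3}, which is independent of Section \ref{S2}, proves Theorem \ref{ThmCont}.

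\section{General setup and the equations}\label{S2}

In this section $\theta>0$ is arbitrary and $\mathbb P$ is any complex measure of the form (\ref{PDef}).

\subsection{Preliminary computations}\label{S21}

We first separate the factors of (\ref{PDef}) that involve one level from those that involve two. For $j\in\br{k,N}$ put
$$\alpha_j=\begin{cases}\theta&\text{if }j=k,\\1-\theta&\text{if }j>k,\end{cases}\qquad\gamma_j=\begin{cases}\theta&\text{if }j=N,\\1-\theta&\text{if }j<N.\end{cases}$$
Two particles at distance $d$ on level $j$ contribute $\Gamma(d+\alpha_j)/\Gamma(d)$ to $H^b$ or $I(\ell^j,\ell^{j-1})$, and $\Gamma(d+1)/\Gamma(d+1-\gamma_j)$ to $H^t$ or $I(\ell^{j+1},\ell^j)$. Accordingly, for $x\in\W_j$ we set
$$W_j(x)=\prod_{p<q}f_j(x_p-x_q)\prod_{p=1}^jw_j(x_p),\qquad f_j(d)=\frac{d\,\Gamma(d+\alpha_j)}{\Gamma(d+1-\gamma_j)}\quad(d\ge\theta).$$
The remaining factors are described by the following meromorphic function of $(x,y)\in\mathbb C^n\times\mathbb C^{n-1}$:
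\begin{equation}\label{KDef}
\widetilde K(x,y)=\prod_{1\le p\le q\le n-1}g(x_p-y_q)\,g(y_p-x_{q+1}-\theta),\qquad g(t)=\frac{\Gamma(t+\theta)}{\Gamma(t+1)}.
\end{equation}
On $\LL_n\times\LL_{n-1}$ let $K(x,y)=\widetilde K(x,y)$ if $x\succeq y$, and $K(x,y)=0$ otherwise. Extending $\mathbb P$ by zero, we have on the whole product $\W_N\times\dots\times\W_k$
\begin{equation}\label{Factor}
\mathbb P(\ell)=\frac1Z\prod_{j=k}^NW_j(\ell^j)\prod_{j=k+1}^NK(\ell^j,\ell^{j-1}).
\end{equation}

Let $e_i$ be the $i$-th coordinate vector, and define
\begin{gather*}
c_i(x;a)=\prod_{p\ne i}\frac{x_i-x_p+a}{x_i-x_p},\\
\Pi(z;x,y)=\frac1{1-\theta}\Bigg[\prod_{p=1}^n\Big(1+\frac{1-\theta}{z-x_p-1}\Big)\prod_{p=1}^{n-1}\Big(1-\frac{1-\theta}{z-y_p}\Big)-1\Bigg].
\end{gather*}
The function $\Pi$ is a polynomial in $\theta$ and the quantities $(z-x_p-1)^{-1}$, $(z-y_p)^{-1}$. In particular it is defined at $\theta=1$, where it equals $\sum_p(z-x_p-1)^{-1}-\sum_p(z-y_p)^{-1}$.

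\begin{lemma}\label{Kernel}
For all $\theta>0$, $n\ge2$, $x\in\W_n$ and $y\in\W_{n-1}$, interlacing or not,
\begin{equation}\label{KeyId}
K(x,y)\,\Pi(z;x,y)=\sum_{i=1}^n\frac{c_i(x;1-\theta)\,K(x+e_i,y)}{z-x_i-1}-\sum_{i=1}^{n-1}\frac{c_i(y;\theta-1)\,K(x,y-e_i)}{z-y_i}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are rational in $z$, so it is enough to treat $z\notin\mathbb R$. At the point of $\LL_n\times\LL_{n-1}$ given by integer vectors $\lambda,\mu$, the arguments of $g$ in (\ref{KDef}) are
\begin{equation}\label{Args}
\lambda_p-\mu_q+(q-p)\theta\quad\text{and}\quad\mu_p-\lambda_{q+1}+(q-p)\theta,\qquad p\le q.
\end{equation}
They are non-negative if $\lambda$ and $\mu$ interlace. Hence for any fixed $\lambda,\mu$ the value of $K$ is continuous in $\theta>0$. The same is then true of both sides of (\ref{KeyId}), and we may assume that $\theta$ is irrational.

Now none of the numbers (\ref{Args}) lies in $\mathbb Z-\theta$, which contains all poles of $g$. So $\widetilde K$ is analytic near every point of $\LL_n\times\LL_{n-1}$. If interlacing fails, one of the numbers (\ref{Args}) with $p=q$ is a negative integer, and $g$ vanishes there. Therefore
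$$K=\widetilde K\quad\text{on all of }\LL_n\times\LL_{n-1}.$$
The $c_i$ are continuous at vectors with distinct coordinates. By continuity it thus suffices to prove (\ref{KeyId}) with $\widetilde K$ in place of $K$ on a dense set of $(x,y)\in\mathbb R^n\times\mathbb R^{n-1}$. We take those for which no two of the $2n-1$ coordinates differ by an element of $\mathbb Z+\theta\mathbb Z$.

Each difference $t=x_p-y_q$ enters exactly one factor of $\widetilde K$, namely $g(t)$ if $p\le q$ and $g(-t-\theta)$ if $p>q$. Either factor is multiplied by $(t+\theta)/(t+1)$ when $t$ increases by $1$. So
$$\frac{\widetilde K(x+e_i,y)}{\widetilde K(x,y)}=\prod_{q=1}^{n-1}\frac{x_i-y_q+\theta}{x_i-y_q+1},\qquad\frac{\widetilde K(x,y-e_i)}{\widetilde K(x,y)}=\prod_{p=1}^{n}\frac{x_p-y_i+\theta}{x_p-y_i+1}.$$
The function $\Pi(\,\cdot\,;x,y)$ vanishes at infinity and has only simple poles. Its residue at $x_i+1$ is $c_i(x;1-\theta)$ times the first product, and its residue at $y_i$ is $-c_i(y;\theta-1)$ times the second. The required identity is its partial fraction expansion multiplied by $\widetilde K(x,y)$.
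\end{proof}

\begin{lemma}\label{Balance}
Let $j\in\br{k,N}$, and suppose that $x$ and $x+e_i$ both lie in $\W_j$. Then
$$\frac{W_j(x)\,c_i(x;\alpha_j)}{w_j(x_i)}=\frac{W_j(x+e_i)\,c_i(x+e_i;-\gamma_j)}{w_j(x_i+1)}.$$
\end{lemma}

\begin{proof}
For $d\ge\theta$ we have
\begin{equation}\label{fRec}
f_j(d)\,\frac{d+\alpha_j}{d}=\frac{\Gamma(d+1+\alpha_j)}{\Gamma(d+1-\gamma_j)}=f_j(d+1)\,\frac{d+1-\gamma_j}{d+1}.
\end{equation}
Since $\alpha_j=\gamma_j$ or $\alpha_j+\gamma_j=1$, exchanging $\alpha_j$ and $\gamma_j$ does not change $f_j$, so (\ref{fRec}) remains true after this exchange. Compare the factors that involve the pair $\{i,p\}$ on the two sides of the lemma. For $p>i$ they agree by (\ref{fRec}) with $d=x_i-x_p$. For $p<i$ they agree by the exchanged identity with $d=x_p-x_i-1$. All other factors are identical.
\end{proof}

\subsection{Multi-level Nekrasov equations}\label{S22}

When $\theta=1$ we keep (\ref{ObsEnd}) and, following \cite{DK}, replace (\ref{ObsMid}) by
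\begin{equation}\label{ObsOne}
P_1^j(z)=\sum_{p=1}^j\frac1{z-\ell^j_p-1}-\sum_{p=1}^{j-1}\frac1{z-\ell^{j-1}_p},\qquad P_2^j(z)=\sum_{p=1}^{j-1}\frac1{z_{j-1}-\ell^{j-1}_p-1}-\sum_{p=1}^j\frac1{z_j-\ell^j_p}.
\end{equation}

\begin{theorem}\label{ThmMain}
Let $\theta>0$, $r\in\{1,2\}$, and let $\mathbb P$ be as in (\ref{PDef}). Let $\phi_r^k,\dots,\phi_r^{N+1}$ be analytic on an open set $\mathcal M\subseteq\mathbb C$ containing $[s_-,s_+]$, and assume that for all $j\in\br{k,N}$
\begin{align}
\phi_1^{j+1}(z)\,w_j(z)&=\phi_1^j(z)\,w_j(z-1)&&\text{for }z\in[1-j\theta,M-\theta],&&\text{if }r=1;\label{Hyp1}\\
\phi_2^{j}(z)\,w_j(z_j)&=\phi_2^{j+1}(z)\,w_j(z_j-1)&&\text{for }z_j\in[1-j\theta,M-\theta],&&\text{if }r=2.\label{Hyp2}
\end{align}
Put $F_r(z)=\sum_{j=k}^{N+1}\phi_r^j(z)\,\E[P_r^j(z)]$. Then
$$R_r(z)=F_r(z)-\frac{\rho_r^-}{z-s_-}-\frac{\rho_r^+}{z-s_+}$$
is analytic on $\mathcal M$, where, with $\chi_j^-=\mathbf 1\{\ell^j_j=-j\theta\}$ and $\chi_j^+=\mathbf 1\{\ell^j_1=M-\theta\}$,
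{\allowdisplaybreaks
\begin{align*}
\rho_1^-={}&-\theta\phi_1^{N+1}(s_-)\,\E\bigg[\chi_N^-\prod_{p=1}^{N-1}\frac{\ell^N_p+(N+1)\theta}{\ell^N_p+N\theta}\bigg],\\
\rho_1^+={}&\theta\phi_1^k(s_+)\,\E\bigg[\chi_k^+\prod_{p=2}^k\frac{M-\ell^k_p}{M-\theta-\ell^k_p}\bigg]\\*
&+\theta\sum_{j=k+1}^N\phi_1^j(s_+)\,\E\bigg[\chi_j^+\prod_{p=2}^j\frac{M+1-2\theta-\ell^j_p}{M-\theta-\ell^j_p}\prod_{p=1}^{j-1}\frac{M-\ell^{j-1}_p}{M+1-\theta-\ell^{j-1}_p}\bigg],\\
\rho_2^+={}&\theta\phi_2^{N+1}(s_+)\,\E\bigg[\chi_N^+\prod_{p=2}^N\frac{M-\ell^N_p}{M-\theta-\ell^N_p}\bigg],\\
\rho_2^-={}&-\theta\phi_2^k(s_-)\,\E\bigg[\chi_k^-\prod_{p=1}^{k-1}\frac{\ell^k_p+(k+1)\theta}{\ell^k_p+k\theta}\bigg]\\*
&-\theta\sum_{j=k+1}^N\phi_2^j(s_-)\,\E\bigg[\chi_j^-\prod_{p=1}^{j-1}\frac{\ell^j_p+(j-1)\theta+1}{\ell^j_p+j\theta}\prod_{p=1}^{j-1}\frac{\ell^{j-1}_p+j\theta}{\ell^{j-1}_p+(j-1)\theta+1}\bigg].
\end{align*}}
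\end{theorem}

\begin{remark}
In the arXiv text of \cite[Theorems 2.1 and 2.3]{DK}, the first numerator in $\rho_2^-$ has $k-1$ in place of $k+1$. This is a misprint, and it does not affect Theorem \ref{ThmIntro}. For example, if $N=k=2$, $M=0$ and $w_2=\phi_2^2=\phi_2^3\equiv1$, then $F_2(z)=2+2\theta/(z-s_+)-2\theta/(z-s_-)$, whereas the version with $k-1$ gives $\rho_2^-=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Steps 1--3 deal with $r=1$, and Step 4 with $r=2$.

\step{1} We write $F_1$ as a sum over levels. Define the partition functions above and below level $j$, as functions $U_j,D_j$ on all of $\LL_j$, by $U_N\equiv1$, $D_k\equiv1$ and
$$U_{j-1}(y)=\sum_{x\in\W_j}U_j(x)W_j(x)K(x,y),\qquad D_j(x)=\sum_{y\in\W_{j-1}}K(x,y)W_{j-1}(y)D_{j-1}(y)$$
for $j\in\br{k+1,N}$. By (\ref{Factor}),
\begin{align*}
Z\,\mathbb P(\ell^j=x)&=U_j(x)W_j(x)D_j(x),\\
Z\,\mathbb P(\ell^j=x,\ \ell^{j-1}=y)&=U_j(x)W_j(x)K(x,y)W_{j-1}(y)D_{j-1}(y).
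\end{align*}
For $j\in\br{k,N}$ put
\begin{align*}
A_j(z)&=\sum_{x\in\W_j}\sum_{i=1}^j\frac{U_j(x)\,W_j(x)\,c_i(x;\alpha_j)\,D_j(x+e_i)}{z-x_i-1},\\
B_j(z)&=\sum_{x\in\W_j}\sum_{i=1}^j\frac{U_j(x-e_i)\,W_j(x)\,c_i(x;-\gamma_j)\,D_j(x)}{z-x_i}.
\end{align*}
Let $j\in\br{k+1,N}$, so that $\alpha_j=\gamma_{j-1}=1-\theta$. Multiplying (\ref{KeyId}) by $U_j(x)W_j(x)W_{j-1}(y)D_{j-1}(y)$ and summing over $\W_j\times\W_{j-1}$ gives
$$Z\,\E[\Pi(z;\ell^j,\ell^{j-1})]=A_j(z)-B_{j-1}(z).$$
For every $\theta>0$ the observable $P_1^j(z)$ differs from $\theta\,\Pi(z;\ell^j,\ell^{j-1})$ by a constant. For the two remaining observables we use the partial fraction expansion
$$\prod_p\frac{u-x_p+a}{u-x_p}=1+a\sum_i\frac{c_i(x;a)}{u-x_i}$$
with $(u,a)=(z-1,\theta)$ and $(u,a)=(z,-\theta)$. It gives $Z\,\E[P_1^k]=Z+\theta A_k$ and $Z\,\E[P_1^{N+1}]=Z-\theta B_N$. Altogether,
\begin{equation}\label{Split}
F_1=\frac\theta Z\sum_{j=k}^N\big(\phi_1^jA_j-\phi_1^{j+1}B_j\big)+(\text{a function analytic on }\mathcal M).
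\end{equation}

\step{2} We show that each summand in (\ref{Split}) is analytic on $\mathcal M$, apart from possible simple poles at $s_\pm$. If $x$ and $x+e_i$ both lie in $\W_j$, pair the term $(x,i)$ of $A_j$ with the term $(x+e_i,i)$ of $B_j$. Together they contribute
$$\frac{U_j(x)D_j(x+e_i)}{z-x_i-1}\Big[\phi_1^j(z)\,W_j(x)\,c_i(x;\alpha_j)-\phi_1^{j+1}(z)\,W_j(x+e_i)\,c_i(x+e_i;-\gamma_j)\Big].$$
The bracket vanishes at $z=x_i+1\in[1-j\theta,M-\theta]$ by Lemma \ref{Balance} and (\ref{Hyp1}), so this is analytic on $\mathcal M$. Every unpaired term is zero or has its pole at $s_\pm$, as we now check.

A term $(x,i)$ of $A_j$ is unpaired when $x+e_i\notin\W_j$. If $i=1$, then $x_1=M-\theta$ and the pole is at $s_+$. If $i>1$, then $x_{i-1}-x_i=\theta$ and the term is zero. Indeed, for $j=k$ it contains $c_i(x;\theta)=0$. For $j>k$ it contains $D_j(x+e_i)=0$, as no $y$ satisfies $x+e_i\succeq y$.

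A term $(x,i)$ of $B_j$ is unpaired when $x-e_i\notin\W_j$. If $j<N$, then no element of $\W_{j+1}$ interlaces with $x-e_i$, so $U_j(x-e_i)=0$. If $i<j=N$, then $x_i-x_{i+1}=\theta$, so $c_i(x;-\theta)=0$. If $i=j=N$, then $x_N=-N\theta$ and the pole is at $s_-$.

\step{3} It remains to read off the residues of $F_1$ at $s_\pm$ from its definition. Since $-p\theta\le\ell^j_p\le M-p\theta$, the only denominator in the $P_1^j$ that can vanish at $s_-$ is $z-\ell^N_N$, and it does so when $\chi_N^-=1$. The only ones that can vanish at $s_+$ are the $z-\ell^j_1-1$, and they do so when $\chi_j^+=1$. Evaluating the other factors at $s_\pm$ gives $\rho_1^\pm$. For $\theta=1$ the products in the sum over $j$ in $\rho_1^+$ equal $1$, in agreement with (\ref{ObsOne}). This proves the theorem for $r=1$.

\step{4} For $r=2$ we reflect the configuration. Put
$$\hat\ell^j_p=M-(j+1)\theta-\ell^j_{j+1-p},\qquad\hat w_j(u)=w_j(M-(j+1)\theta-u),\qquad\hat z=s_++s_--z,$$
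and $\hat\phi_1^j(\hat z)=\phi_2^j(z)$. In integer coordinates $\hat\lambda^j_p=M-\lambda^j_{j+1-p}$, so $\ell\mapsto\hat\ell$ is an involution that preserves the sets $\W_j$, interlacing, and the distances within each level. It also preserves $K$. Indeed, for $(x,y)=(\ell^j,\ell^{j-1})$ and $(p',q')=(j-q,j-p)$ we have
$$\hat x_p-\hat y_q=y_{p'}-x_{q'+1}-\theta,\qquad\hat y_p-\hat x_{q+1}-\theta=x_{p'}-y_{q'},$$
so the factors in (\ref{KDef}) are permuted. By (\ref{Factor}), the law of $\hat\ell$ is the measure (\ref{PDef}) with weights $\hat w_j$. Since $\hat w_j(\hat z)=w_j(z_j-1)$ and $\hat w_j(\hat z-1)=w_j(z_j)$, condition (\ref{Hyp2}) is condition (\ref{Hyp1}) for $\hat w_j$ and $\hat\phi_1^j$.

Finally, $\hat z-\hat\ell^j_{j+1-p}=-(z_j-\ell^j_p-1)$. Substituting this in (\ref{ObsEnd}), (\ref{ObsMid}) and (\ref{ObsOne}) shows that $P_1^j$ evaluated at $(\hat z,\hat\ell)$ equals $P_2^j$ evaluated at $(z,\ell)$, for all $j\in\br{k,N+1}$. Thus $F_2(z)=\hat F_1(\hat z)$, where hats refer to the reflected data. The case $r=1$ now gives the claim with $\rho_2^\pm=-\hat\rho_1^{\,\mp}$. These are the stated values, because $M-\hat\ell^j_{j+1-p}=\ell^j_p+(j+1)\theta$.
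\end{proof}

\section{Continuous loop equations}\label{S3}

We use the notation of Theorem \ref{ThmCont}. The total exponent of $\Delta(y^j)$ in (\ref{Cont}) is
$$\sigma_j=2-2\theta+(2\theta-1)\big(\mathbf 1\{j=k\}+\mathbf 1\{j=N\}\big).$$

\subsection{A change of variables}
For a $C^1$ function $h$ on $[a_-,a_+]$ let $h[u,u']=\frac{h(u)-h(u')}{u-u'}$, with $h[u,u]=h'(u)$. Put $\partial_h=\sum_{j,p}h(y^j_p)\,\partial/\partial y^j_p$ and
\begin{align*}
S_h={}&\sum_{j=k}^N\Big(\sum_ph'(Y^j_p)+\sigma_j\sum_{p<q}h[Y^j_p,Y^j_q]\Big)\\
&+(\theta-1)\sum_{j=k+1}^N\sum_{p,q}h[Y^j_p,Y^{j-1}_q]-N\theta\sum_ph(Y^N_p)V'(Y^N_p).
\end{align*}

\begin{lemma}\label{IBP}
Let $h:[a_-,a_+]\to\mathbb C$ and $\xi:\prod_{j=k}^N[a_-,a_+]^j\to\mathbb C$ be $C^1$, with $h(a_\pm)=0$. Then
$$\E\big[\xi(Y)S_h+(\partial_h\xi)(Y)\big]=0.$$
\end{lemma}

\begin{proof}
The claim is linear in $h$, so we may take $h$ real. For $|\epsilon|\,\|h'\|_\infty\le1/2$ the map $u\mapsto u+\epsilon h(u)$ is an increasing diffeomorphism of $[a_-,a_+]$. Applied to every coordinate, it gives a diffeomorphism $T_\epsilon$ of the set of interlacing arrays, and it multiplies each distance $|u-u'|$ by $1+\epsilon h[u,u']$. Changing variables in (\ref{Cont}), we get $\E[\xi(Y)]=\E[\xi(T_\epsilon Y)J_\epsilon]$, where
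\begin{align*}
J_\epsilon={}&\prod_{j=k}^N\Big(\prod_p\big(1+\epsilon h'(Y^j_p)\big)\prod_{p<q}\big(1+\epsilon h[Y^j_p,Y^j_q]\big)^{\sigma_j}\Big)\prod_{j=k+1}^N\prod_{p,q}\big(1+\epsilon h[Y^j_p,Y^{j-1}_q]\big)^{\theta-1}\\
&\times\prod_p\exp\Big(N\theta V(Y^N_p)-N\theta V\big(Y^N_p+\epsilon h(Y^N_p)\big)\Big).
\end{align*}
Since $|h[u,u']|\le\|h'\|_\infty$, the $\epsilon$-derivative of $\xi(T_\epsilon Y)J_\epsilon$ is uniformly bounded. We may therefore differentiate under the expectation at $\epsilon=0$, where $J_\epsilon=1$ and $\partial_\epsilon J_\epsilon=S_h$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmCont}}
Take $h(z)=(z-a_-)(z-a_+)/(z-v)$, which is analytic on and inside $\mathcal C$.

\step{1} We express the terms of Lemma \ref{IBP} as contour integrals. Expanding the squares in (\ref{SDef}) and collecting terms gives
$$\frac{\mathfrak S}2=\sum_{j=k}^N\Big(-\partial_z\G^j+\sigma_j\,\frac{(\G^j)^2+\partial_z\G^j}2\Big)+(\theta-1)\sum_{j=k+1}^N\G^j\G^{j-1}-N\theta V'\G^N.$$
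Here $-\partial_z\G^j=\sum_p(z-Y^j_p)^{-2}$ and $\frac12\big((\G^j)^2+\partial_z\G^j\big)=\sum_{p<q}(z-Y^j_p)^{-1}(z-Y^j_q)^{-1}$. By Cauchy's formula, $\frac1{2\pi\ii}\oint_{\mathcal C}\frac{h(z)\,dz}{(z-u)(z-u')}=h[u,u']$ for $u,u'\in[a_-,a_+]$. Term by term we obtain
\begin{equation}\label{Contours}
S_h=\oint_{\mathcal C}\frac{h(z)}{2\pi\ii}\,\frac{\mathfrak S(z)}2\,dz,\qquad Q^r_f:=\sum_{p=1}^r\frac{h(Y^r_p)}{(v^r_f-Y^r_p)^2}=\oint_{\mathcal C}\frac{h(z)}{2\pi\ii}\,\frac{\G^r(z)}{(z-v^r_f)^2}\,dz.
\end{equation}
Note that $Q^r_f$ is the result of applying $\partial_h$ to $\G^r(v^r_f)$.

\step{2} For small $t=(t^r_f)_{(r,f)\in\mathfrak M}$ put $\xi_t=\exp\big(\sum_{\mathfrak M}t^r_f\,\G^r(v^r_f)\big)$ and $\E_t[\eta]=\E[\eta\,\xi_t]/\E[\xi_t]$. Joint cumulants are the mixed derivatives at the origin of the logarithm of the moment generating function, and $\E_t[\eta]=\partial_s\log\E[e^{s\eta}\xi_t]\big|_{s=0}$. So for bounded $\eta$
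$$\kappa(\eta;J)=\Big(\prod_{(r,f)\in J}\frac{\partial}{\partial t^r_f}\Big)\E_t[\eta]\,\Big|_{t=0}.$$
Lemma \ref{IBP} with $\xi=\xi_t$, divided by $\E[\xi_t]$, reads $\E_t[S_h]+\sum_{\mathfrak M}t^r_f\,\E_t[Q^r_f]=0$. Differentiating once in each $t^r_f$ at $t=0$ yields
$$\kappa(S_h;\mathfrak M)+\sum_{(r,f)\in\mathfrak M}\kappa\big(Q^r_f;\mathfrak M\setminus\{(r,f)\}\big)=0.$$
Now insert (\ref{Contours}). The integrands are bounded and $\kappa$ is linear in its first argument, so the integrals can be taken outside the cumulants. The result is (\ref{Loop}).\qed

\end{document}
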